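\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HT{H_{T}}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\def\Hm{H_{\mm}}
\def\AB{\mathit{AB}}
\def\pair#1{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

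\title{Maximal syzygies and linking forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify, up to degree shifts and free summands, the modules that occur as the equivariant
  cohomology of a compact orientable manifold with an action of a torus of rank \(2m+1\) and that
  are \(m\)-th syzygies. They correspond to the modules of finite length over \(H^{*}(BT)\)
  admitting a non-degenerate graded symmetric invariant form. For manifolds with connected
  fixed point set we obtain the exact list in each dimension.

  In particular, the maximal syzygies given by Franz's big polygon spaces belong to a family
  that has a member for every Artinian Gorenstein quotient of \(H^{*}(BT)\).
  For tori of larger rank we show that the duality constraint disappears.
\end{abstract}

\maketitle

\section{Introduction}

Let \(T=(S^{1})^{r}\) be a torus and \(R=H^{*}(BT)=\Q[t_{1},\dots,t_{r}]\), with generators of degree~\(2\).
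One says that a finitely generated \(R\)-module~\(M\) is an \emph{\(m\)-th syzygy} if it fits into an exact sequence
\begin{equation}
  0\to M\to F^{1}\to\dots\to F^{m}
\end{equation}
in which all \(F^{i}\) are finitely generated and free. For \(m=1\), \(2\) and \(r\) this means
that \(M\) is torsion-free, reflexive and free, respectively.

Allday, Franz and Puppe discovered that the syzygy order of the equivariant cohomology~\(\HT^{*}(X)\)
of a \(T\)-manifold~\(X\) measures how much of the Atiyah--Bredon sequence of~\(X\) is exact
\cite[Thm.~1.1]{AFP}. They also found that Poincaré duality rules out half of the possible orders
\cite[Cor.~1.4]{AFP}:

\begin{theorem}[Allday--Franz--Puppe]
  \label{thm:AFP}
  If the equivariant cohomology of a compact orientable \(T\)-manifold is an \(m\)-th syzygy
  and \(r\le 2m\), then it is a free \(R\)-module.
\end{theorem}

The critical rank for \(m\)-th syzygies is therefore \(r=2m+1\).
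The first non-free example, for \(m=1\), is due to Franz and Puppe~\cite{FranzPuppe}.
Franz then produced examples for all~\(m\), the equilateral big polygon spaces, and he proved that
they are the only big polygon spaces with this property \cite[Thm.~1.2]{Franz:big}.
Franz and Huang~\cite{FranzHuang} later computed the syzygy order for all big polygon spaces,
and Puppe~\cite{Puppe} studied analogues for \(2\)-tori.
The maximal syzygies obtained in this way all come from the Koszul resolutions
of the modules \(R/(t_{1}^{b},\dots,t_{r}^{b})\), see \cite[Prop.~5.1]{Franz:big}.

Our purpose is to classify the syzygies in the critical rank for \emph{all} compact orientable \(T\)-manifolds.
We write \(M[k]\) for the graded module~\(M\) with degrees raised by~\(k\),
and \(M\sim M'\) if \(M\) and \(M'\) become isomorphic after adding finitely generated free modules.
If \(F_{\bullet}\) is a finite free resolution of a module~\(L\), then
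\(\Omega^{j}L=\coker(F_{j+1}\to F_{j})\) is well-defined up to~\(\sim\).

A \(\Q\)-bilinear pairing \(\beta\colon L\times L'\to\Q\) of \(R\)-modules is \emph{invariant}
if \(\beta(px,y)=\beta(x,py)\) for all \(p\in R\). It has \emph{degree}~\(d\)
if \(\beta(x,y)=0\) whenever \(|x|+|y|\ne d\).
By a \emph{linking form} on a module~\(L\) of finite length we mean a non-degenerate invariant pairing
\(L\times L\to\Q\) of some degree such that \(\beta(y,x)=(-1)^{|x||y|}\beta(x,y)\).
For example, every graded Artinian Gorenstein quotient of~\(R\) has one.

\begin{theorem}
  \label{thm:main}
  Let \(m\ge1\) and \(r=2m+1\).
  \begin{enumerate}
  \item \label{main-1}
    Let \(X\) be a compact connected orientable \(T\)-manifold of dimension~\(n\)
    such that \(\HT^{*}(X)\) is an \(m\)-th syzygy. Then there is an \(R\)-module~\(L\)
    of finite length, unique up to isomorphism, such that
    \begin{equation}
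      \label{eq:main}
      \HT^{*}(X)\;\sim\;\Omega^{m}L[-m]\,\oplus\,\Omega^{m+2}L[-m-1].
    \end{equation}
    The module~\(L\) has a linking form of degree~\(n-r\). It vanishes in degrees~\(\le m\),
    and also in degree~\(m+1\) if \(X^{T}\) is connected.
  \item \label{main-2}
    Conversely, let \(L\ne0\) be an \(R\)-module of finite length that has a linking form
    of degree~\(n-r\) and vanishes in degrees~\(\le m+1\). Then \eqref{eq:main} holds
    for some compact connected orientable \(T\)-manifold~\(X\) of dimension~\(n\)
    with effective action and connected fixed point set.
  \end{enumerate}
\end{theorem}

For manifolds with connected fixed point set the two parts match, so that Theorem~\ref{thm:main}
lists all non-free \(m\)-th syzygies in each dimension, up to free summands.
A shift by a large even integer makes any non-zero module with a linking form
satisfy the hypothesis of part~\eqref{main-2} for some~\(n\). Hence no assumption on the fixed points
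is needed if the dimension is not prescribed:

\begin{corollary}
  \label{thm:up-to-shift}
  Let \(m\ge1\) and \(r=2m+1\). Up to degree shifts and free summands, the \(m\)-th syzygies occurring
  as the equivariant cohomology of compact connected orientable \(T\)-manifolds are exactly the modules
  \(\Omega^{m}L\oplus\Omega^{m+2}L[-1]\) where \(L\) is of finite length and has a linking form.
\end{corollary}

The module~\(L\) can be recovered as the local cohomology module \(\Hm^{m}(\HT^{*}(X))[m]\),
where \(\mm=(t_{1},\dots,t_{r})\). Its self-duality is peculiar to the critical rank.
The next result applies in particular to the maximal syzygies in even rank~\(r=2m+2\).

\begin{theorem}
  \label{thm:higher}
  Let \(m\ge1\) and \(r\ge2m+2\), and let \(L\ne0\) be any \(R\)-module of finite length.
  There is a compact connected orientable \(T\)-manifold~\(X\) with effective action such that
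  \(\HT^{*}(X)\) is a syzygy of order exactly~\(m\) and
  \(\Hm^{m}(\HT^{*}(X))\cong L\) up to a degree shift.
\end{theorem}

After some preparations (Section~\ref{sec:first}) we prove the first part of Theorem~\ref{thm:main}
in Section~\ref{sec:structure}. Our manifolds are boundaries of equivariant plumbings,
which we construct in Section~\ref{sec:plumbing}.
The second part of Theorem~\ref{thm:main} and Theorem~\ref{thm:higher} follow in Section~\ref{sec:realization}.
In Section~\ref{sec:comments} we compare with earlier examples and point out what remains open.

All (co)homology has rational coefficients, and unadorned tensor products are over~\(\Q\).
Modules are graded, and manifolds and actions are smooth. The manifolds called~\(X\) have no boundary.
We write \(M^{*}=\Hom_{R}(M,R)\), \(M^{\vee}\) for the graded \(\Q\)-dual of~\(M\), and \([r]=\{1,\dots,r\}\).

\section{First properties}
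\label{sec:first}

A finitely generated \(R\)-module~\(M\) is an \(m\)-th syzygy if and only if
\(\depth M_{\pp}\ge\min(m,\dim R_{\pp})\) for all primes~\(\pp\) \cite[Sec.~16E]{BrunsVetter}.
In particular, an extension of \(m\)-th syzygies is again one, and an \(m\)-th syzygy~\(M\)
satisfies \(\Hm^{i}(M)=0\) for \(i<\min(m,r)\).
We will use local duality \cite[Sec.~3.6]{BrunsHerzog} in the form
\begin{equation}
  \label{eq:local-duality}
  \Ext^{r-i}_{R}(M,R)\cong\Hm^{i}(M)^{\vee}[-2r].
\end{equation}
If \(L\) has finite length, then the long exact sequences for a free resolution give
\begin{equation}
  \label{eq:H-Omega}
  \Hm^{i}(\Omega^{j}L)\cong
  \begin{cases}
    L & \text{if \(i=j\),}\\
    0 & \text{otherwise}
  \end{cases}
  \qquad\text{for \(i<r\).}
\end{equation}
This shows the uniqueness of~\(L\) in Theorem~\ref{thm:main}.
The following fact goes back to Horrocks~\cite{Horrocks}.

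\begin{lemma}
  \label{thm:horrocks}
  Let \(f\colon M'\to M\) be a map of finitely generated \(R\)-modules such that
  \(\Hm^{i}(f)\) is bijective for all \(i<r\). Then \(M'\sim M\).
\end{lemma}

\begin{proof}
  After adding a free module to~\(M'\) we may assume \(f\) to be surjective.
  Its kernel~\(F\) satisfies \(\Hm^{i}(F)=0\) for \(i<r\) and is therefore free.
  By~\eqref{eq:local-duality} the map \(\Ext^{1}_{R}(M,F)\to\Ext^{1}_{R}(M',F)\) is injective.
  It kills the class of the extension \(0\to F\to M'\to M\to0\), so this extension splits.
\end{proof}

\begin{assumption}
  Until the end of Section~\ref{sec:structure}, we have \(r=2m+1\ge3\), and \(X\) is a compact connected oriented
  \(T\)-manifold of dimension~\(n\) such that \(M=\HT^{*}(X)\) is an \(m\)-th syzygy.
  We set \(U=\Spec R\smallsetminus\{\mm\}\).
\end{assumption}

The next lemma is a variant of an observation in~\cite[Sec.~3]{FranzPuppe}.

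\begin{lemma}
  \label{thm:model}
  There is a differential graded \(R\)-module~\(C\), finitely generated and free over~\(R\), with \(H(C)=M\)
  and with a graded symmetric chain map \(C\otimes_{R}C\to R[n]\) that induces an isomorphism \(C\cong C^{*}[n]\).
\end{lemma}

\begin{proof}
  Let \(\mathcal A\) be a relative Sullivan model of the Borel fibration \(X_{T}\to BT\).
  It is a commutative differential graded \(R\)-algebra, and \(\mathcal A/\mm\mathcal A\) is a model of~\(X\)
  \cite[Sec.~15]{FHT}. As a differential \(R\)-module, \(\mathcal A\) is homotopy equivalent
  to the minimal Hirsch--Brown model \(C=R\otimes H^{*}(X)\), for which \(dC\subset\mm C\) \cite[App.~B]{AlldayPuppe}.
  The differential of~\(C\) lowers the degree of the second factor. Hence evaluation on~\([X]\) is
  a chain map \(C\to R[n]\). We multiply two elements of~\(C\) in~\(\mathcal A\), map the product back to~\(C\) and evaluate.
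  This pairing is graded symmetric. It reduces modulo~\(\mm\) to the Poincaré pairing of~\(X\),
  so it is perfect by Nakayama's lemma.
\end{proof}

Let \(\pi\colon M\to M^{*}[n]\) be the adjoint of the induced pairing on~\(M\).

\begin{lemma}
  \label{thm:locally-free}
  \leavevmode
  \begin{enumerate}
  \item \label{lf-1} \(\HT^{*}(X^{K})\) is free over~\(R\) for every subtorus \(K\ne1\).
  \item \label{lf-2} For every \(\pp\in U\), the module \(M_{\pp}\) is free and \(\pi_{\pp}\) is bijective.
  \item \label{lf-3} The map~\(\pi\) is injective, and it is bijective if \(m\ge2\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \cite[Prop.~3.3]{Franz:quotient}, the property of being an \(m\)-th syzygy passes from \(\HT^{*}(X)\)
  to the \(H^{*}(B(T/K))\)-module \(H_{T/K}^{*}(X^{K})\). The components of~\(X^{K}\) are compact and orientable,
  and \(T/K\) has rank at most~\(2m\). So this module is free by Theorem~\ref{thm:AFP},
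  and \eqref{lf-1} follows by extension of scalars.

  The linear forms in a prime \(\pp\in U\) define a subtorus \(K\ne1\), and \(M_{\pp}\cong\HT^{*}(X^{K})_{\pp}\)
  by the localization theorem. Thus \(M_{\pp}\) is free.
  Let \(\mathcal Z\) and \(\mathcal B\) be the cycles and boundaries in~\(C_{\pp}\).
  Then \(\mathcal Z\cong\mathcal B\oplus M_{\pp}\) is the kernel of a surjection from the free module~\(C_{\pp}\)
  onto~\(\mathcal B\). Since \(\mathcal B\) has finite projective dimension, this forces it to be free.
  Hence \(C_{\pp}\) is the direct sum of~\(M_{\pp}\) and a contractible differential module.
  Taking cohomology therefore commutes with dualizing, which proves~\eqref{lf-2}.

  The kernel of~\(\pi\) is a torsion submodule of~\(M\), hence zero. For \(m\ge2\) both \(M\) and \(M^{*}\)
  have depth at least~\(2\), so that they agree with their modules of sections over~\(U\).
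\end{proof}

\section{The linking form}
\label{sec:structure}

We write \(H^{p}(U,M)\) for the cohomology of the sheaf on~\(U\) associated with~\(M\). The canonical map
\begin{equation}
  \label{eq:U-m}
  H^{p}(U,M)\to\Hm^{p+1}(M)
\end{equation}
is surjective for \(p=0\) and bijective for \(p>0\).
By Lemma~\ref{thm:locally-free}\,\eqref{lf-2} and Serre duality on~\(\mathbb P^{2m}\), the cup product
\begin{equation}
  \label{eq:serre}
  \pair{-,-}\colon H^{p}(U,M)\times H^{2m-p}(U,M)\to H^{2m}(U,R)\to\Q
\end{equation}
is non-degenerate. Here the last map is the projection onto the top degree of \(H^{2m}(U,R)=\Hm^{r}(R)\), which is~\(-2r\).

Tensor \(C\) with the Čech complex of the cover of~\(U\) by the sets \(\{t_{j}\ne0\}\),
or with the extended Čech complex computing local cohomology.
Filtering by Čech degree gives two spectral sequences with finitely many columns, whose \(E_{2}\)~terms
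are \(H^{p}(U,M)\) and \(\Hm^{p}(M)\), respectively. The differential~\(d_{k}\) raises \(p\) by~\(k\).
In both cases, \(d_{2}\) is up to sign the composition of the two connecting homomorphisms for the exact sequence
\begin{equation}
  \label{eq:theta}
  0\longrightarrow M[1]\longrightarrow (C/\im d)[1]\stackrel{d}{\longrightarrow}\ker d\longrightarrow M\longrightarrow 0.
\end{equation}
In particular, \(d_{2}\) commutes with~\eqref{eq:U-m} up to sign.
The second spectral sequence plays the role that the universal coefficient spectral sequence has in~\cite{AFP}.

\begin{lemma}
  \label{thm:d2}
  We have \(\Hm^{i}(M)=0\) for \(i\notin\{m,m+2,r\}\). The map
  \begin{equation*}
    d_{2}\colon\Hm^{m}(M)\to\Hm^{m+2}(M)[1]
  \end{equation*}
  is injective, and it is bijective if \(m\ge2\).
\end{lemma}

\begin{proof}
  We know that \(\Hm^{i}(M)=0\) for \(i<m\). For \(m+2<i<r\), the module \(\Hm^{i}(M)\) is dual to
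  \(\Hm^{r-i+1}(M)=0\) by \eqref{eq:U-m} and~\eqref{eq:serre}.
  So the second spectral sequence is concentrated in the columns \(m\), \(m+1\), \(m+2\) and~\(r\).

  Because \(C\) is free, this spectral sequence converges to the cohomology of \(\Hm^{r}(R)\otimes_{R}C\).
  Up to a shift, the latter complex is \((C^{*})^{\vee}\). The edge homomorphism of the last column,
  \begin{equation}
    \Hm^{r}(M)=\Hm^{r}(R)\otimes_{R}H(C)\to H\bigl(\Hm^{r}(R)\otimes_{R}C\bigr),
  \end{equation}
  is therefore the \(\Q\)-dual of the canonical map \(H(C^{*})\to H(C)^{*}\), that is, of~\(\pi\).
  By Lemma~\ref{thm:locally-free}\,\eqref{lf-3} it is surjective, whence \(E_{\infty}^{i}=0\) for \(i<r\).
  For \(m\ge2\) it is also injective, so that no non-zero differential ends in column~\(r\).
  For \(m=1\) we have \(r=m+2\). In either case the only differential that can be non-zero is
  \(d_{2}\colon E_{2}^{m}\to E_{2}^{m+2}\), and all claims follow.
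\end{proof}

We set \(A=\Hm^{m}(M)\) and \(L=A[m]\). These modules have finite length
by~\eqref{eq:local-duality} and Lemma~\ref{thm:locally-free}\,\eqref{lf-2}.
A module with two non-zero intermediate local cohomology modules need not decompose.
Ours does because the isomorphism between them is induced by an extension of~\(M\) by itself.

\begin{proposition}
  \label{thm:decomposition}
  \(M\sim\Omega^{m}A\oplus\Omega^{m+2}A[-1]\).
\end{proposition}

\begin{proof}
  A class in \(\Ext_{R}^{j}(A,M)\) induces a map \(A=\Hm^{0}(A)\to\Hm^{j}(M)\).
  If \(j<r\) and the class is represented by \(f\colon\Omega^{j}A\to M\), then this map is \(\pm\Hm^{j}(f)\)
  under the identification~\eqref{eq:H-Omega}.
  Since \(A\) has finite length, there is a spectral sequence
  \(\Ext^{p}_{R}(A,\Hm^{q}(M))\Rightarrow\Ext_{R}^{p+q}(A,M)\). It shows that
  \begin{equation}
    \Ext^{m}_{R}(A,M)\to\Hom_{R}(A,\Hm^{m}(M))
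  \end{equation}
  is bijective. Let \(\eta\) be the class corresponding to the identity of~\(A\),
  and let \(\vartheta\in\Ext^{2}_{R}(M,M[1])\) be the class of~\eqref{eq:theta}.
  Represent \(\eta\) and the Yoneda product~\(\vartheta\eta\) by maps
  \begin{equation}
    f_{1}\colon\Omega^{m}A\to M,\qquad f_{2}\colon\Omega^{m+2}A[-1]\to M.
  \end{equation}
  Then \(\Hm^{m}(f_{1})\) is bijective. If \(m+2<r\), that is, if \(m\ge2\),
  then \(\Hm^{m+2}(f_{2})\) agrees with~\(d_{2}\) up to sign and is bijective as well.
  By Lemma~\ref{thm:d2} and~\eqref{eq:H-Omega}, the map~\((f_{1},f_{2})\) satisfies the hypothesis of Lemma~\ref{thm:horrocks}.
\end{proof}

\begin{proposition}
  \label{thm:form}
  The module~\(L\) has a linking form of degree~\(n-r\).
\end{proposition}

\begin{proof}
  In this proof, \(|x|\) denotes the total degree of a class \(x\in H^{p}(U,M)\), which is \(p\) plus its internal degree.
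  With this grading the pairing~\eqref{eq:serre} is graded symmetric and of degree \(n+2m-2r=n-r-1\).
  The chain map from Lemma~\ref{thm:model} and the cup product of Čech cochains pair the first spectral sequence
  for~\(C\) with itself into the one for~\(R[n]\). In the latter, \(d_{2}\) vanishes. Hence
  \begin{equation}
    \pair{d_{2}x,y}+(-1)^{|x|}\pair{x,d_{2}y}=0
    \qquad\text{for \(x\), \(y\in H^{m-1}(U,M)\).}
  \end{equation}
  The invariant pairing \(\beta(x,y)=\pair{x,d_{2}y}\) on \(H^{m-1}(U,M)\) therefore satisfies
  \begin{equation}
    \label{eq:symmetry}
    \beta(y,x)=(-1)^{|y|(|x|+1)}\pair{d_{2}x,y}=(-1)^{(|x|+1)(|y|+1)}\beta(x,y).
  \end{equation}
  As \eqref{eq:serre} is non-degenerate, the radical of~\(\beta\) is the kernel of~\(d_{2}\).
  By Lemma~\ref{thm:d2}, this is the kernel of the surjection \(H^{m-1}(U,M)\to A\).
  So \(\beta\) descends to a non-degenerate pairing on~\(L\).
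  The image of~\(x\) in~\(L\) has degree~\(|x|+1\). It follows that \(\beta\) has degree~\(n-r\) on~\(L\),
  and it is graded symmetric by~\eqref{eq:symmetry}.
\end{proof}

\begin{proposition}
  \label{thm:degrees}
  The module~\(L\) vanishes in degrees \(\le m\). If \(X^{T}\) is connected, then it also vanishes in degree~\(m+1\).
\end{proposition}

\begin{proof}
  Let \(X_{i}\) be the union of the orbits of dimension at most~\(i\), and let
  \(\AB^{i}(X)=\HT^{*+i}(X_{i},X_{i-1})\), graded by~\(*\), be the \(i\)-th term of the Atiyah--Bredon complex.
  By \cite[Thm.~1.2]{AFP} we have \(H^{i}(\AB^{*}(X))\cong\Ext_{R}^{i}(M,R)[n]\).
  Together with~\eqref{eq:local-duality} and the isomorphism \(L\cong L^{\vee}[n-r]\) this gives
  \begin{equation}
    H^{m+1}(\AB^{*}(X))\cong A^{\vee}[n-2r]\cong L[-m-1].
  \end{equation}
  Since \(m+1<r\), it suffices to prove for \(1\le i<r\) that \(\AB^{i}(X)\) vanishes in negative degrees,
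  and also in degree~\(0\) if \(X^{T}\) is connected.

  We have \(\AB^{i}(X)=\bigoplus_{K}\AB^{i}(X^{K})\), where \(K\) runs through the subtori of codimension~\(i\).
  For each such~\(K\), the module \(\HT^{*}(X^{K})\) is free by Lemma~\ref{thm:locally-free}\,\eqref{lf-1}.
  Hence the Atiyah--Bredon sequence
  \begin{equation}
    0\to\HT^{*}(X^{K})\to\AB^{0}(X^{K})\to\dots\to\AB^{i-1}(X^{K})\to\AB^{i}(X^{K})\to0
  \end{equation}
  is exact \cite[Thm.~1.1]{AFP}. Moreover, \(\AB^{i-1}(X^{K})\) is a direct summand of \(\AB^{i-1}(X)\).
  So \(\AB^{i}(X)\) vanishes in every degree in which \(\AB^{i-1}(X)\) does.
  Now \(\AB^{0}(X)=\HT^{*}(X^{T})\) vanishes in negative degrees. If \(X^{T}\) is connected, then
  \(\HT^{0}(X^{K})\to\HT^{0}(X^{T})\) is surjective for all~\(K\), so that \(\AB^{1}(X)\) vanishes in degree~\(0\).
\end{proof}

The last three propositions prove Theorem~\ref{thm:main}\,\eqref{main-1}.

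\section{Equivariant plumbing}
\label{sec:plumbing}

As in \cite[Sec.~4]{Franz:big} and~\cite{Puppe}, we will describe \(\HT^{*}(X)\) by the kernel and cokernel of a map between free modules.
For us this map is the equivariant intersection form of a manifold bounded by~\(X\).
Plumbing is the classical way to realize intersection forms, see \cite[Ch.~V]{Browder} and, for group actions, \cite[Ch.~V]{Bredon}.
In order to obtain an arbitrary module structure on~\(L\), we plumb along submanifolds of the fixed point set
and encode the module structure in the Chern classes of their normal bundles.

We need two consequences of the work of Serre~\cite{Serre} and the Pontryagin--Thom construction~\cite{Thom}.
First, the Hurewicz map from the stably framed bordism of a space to its homology is a rational isomorphism.
Second, for odd~\(q\) any class of degree~\(q\) in the cohomology of a finite complex has a non-zero multiple that is
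pulled back from the generator of \(H^{q}(S^{q};\mathbb Z)\).
Hence any homology class of odd codimension in a compact oriented manifold has a non-zero multiple that is
represented by a closed submanifold of the interior with trivial normal bundle.

Let \(D\subset\C\) be the unit disc and \(I\subsetneq\partial D\) a closed arc containing~\(1\).
Corners are always smoothed, equivariantly if there is an action.

\begin{lemma}
  \label{thm:core}
  Let \(B\) be a closed stably framed manifold of dimension~\(b\), and let \(g\colon B\to Q\) be a map to a CW~complex.
  There is a compact oriented manifold~\(Z\) of dimension~\(b+2\) without closed components that contains
  \(B\times D\) in its interior, compatibly with the orientations, and has the following properties:
  \begin{enumerate}
  \item \label{core-1} The composition \(B\times D\to B\to Q\) extends to~\(Z\).
  \item \label{core-2} \(H^{*}(Z)\) and \(H^{*}(Q)\) have the same image in~\(H^{*}(B)\).
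  \item \label{core-3} \(Z\) has a deformation retract~\(Z'\) such that \(Z'\cap(B\times D)=B\times I\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(z\in H_{k}(B)\) lie in the kernel of~\(g_{*}\). It has odd codimension either in~\(B\) or in~\(B\times I\).
  In both cases a non-zero multiple of~\(z\) is represented by a closed submanifold~\(\Sigma\) of the interior of \(B\times I\)
  with trivialized normal bundle. This makes \(\Sigma\) stably framed, and its framed bordism class over~\(Q\) has finite order
  because \(g_{*}z=0\). After replacing \(\Sigma\) by several parallel copies, we get \(\Sigma=\partial\Sigma'\)
  for a compact oriented manifold~\(\Sigma'\) without closed components to which the map to~\(Q\) extends.
  We attach \(\Sigma'\times D^{b+1-k}\) to \(B\times D\) along a tubular neighbourhood
  \(\Sigma\times D^{b+1-k}\subset B\times I\). The orientation and the map to~\(Q\) extend, and \(z\) becomes zero.

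  Do this for all elements of a homogeneous basis of \(\ker g_{*}\), using disjoint subarcs of~\(I\),
  and add an exterior collar. The resulting manifold~\(Z\) satisfies~\eqref{core-1}.
  The kernel of \(H_{*}(B)\to H_{*}(Z)\) is \(\ker g_{*}\), which is the dual statement to~\eqref{core-2}.
  For~\(Z'\) we take the union of \(B\times I\) and the attached pieces.
\end{proof}

Now let \(r\ge1\) be arbitrary. The input for our construction is an integer~\(b\ge0\) and a non-empty finite simple graph without
isolated vertices, together with the following data.
Each vertex~\(v\) carries a subset \(J_{v}\subset[r]\) and a module \(N_{v}\ne0\) of finite length that vanishes in negative degrees.
For adjacent vertices \(v\),~\(w\) we require \(J_{v}\cap J_{w}=\emptyset\), and we are given
non-degenerate invariant pairings \(\beta_{vw}\colon N_{v}\times N_{w}\to\Q\) of degree~\(b\) such that
\begin{equation}
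  \label{eq:beta-symmetric}
  \beta_{wv}(y,x)=(-1)^{|x||y|}\beta_{vw}(x,y).
\end{equation}

For a module~\(N\) of finite length we consider \(R\otimes N\) as a free \(R\)-module via the first factor.
It has the commuting endomorphisms
\begin{equation}
  \theta_{j}=t_{j}\otimes1-1\otimes t_{j},\qquad j\in[r].
\end{equation}
We extend the pairings~\(\beta_{vw}\) \(R\)-bilinearly to these free modules and set
\begin{equation}
  P=\bigoplus_{v}\,(R\otimes N_{v})\bigl[2(r-|J_{v}|)+2\bigr].
\end{equation}
Define \(\lambda\colon P\to P^{*}[2r+b+4]\) for \(x\in R\otimes N_{v}\) and \(y\in R\otimes N_{w}\) by
\begin{equation}
  \label{eq:lambda}
  \lambda(x)(y)=\beta_{vw}\Bigl(\,\prod_{j\notin J_{v}\cup J_{w}}\!\!\theta_{j}\,x,\;y\Bigr)
\end{equation}
if \(v\) and \(w\) are adjacent, and by \(\lambda(x)(y)=0\) otherwise.

\begin{proposition}
  \label{thm:plumbing}
  There is a compact connected oriented \(T\)-manifold~\(X\) of dimension \(2r+b+3\), with effective action and connected fixed point set,
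  and an exact sequence
  \begin{equation*}
    0\to M'\to\HT^{*}(X)\to M''[-1]\to0
  \end{equation*}
  such that \(M'\sim\coker\lambda\) and \(M''\sim\ker\lambda\).
\end{proposition}

\begin{proof}
  \emph{Step 1: The intersections.}
  For each vertex~\(v\) choose a finite complex~\(S_{v}\), for instance a disjoint union of spheres, and
  a surjection of graded vector spaces \(H^{*}(S_{v})\to N_{v}\). It extends to an \(R\)-linear surjection
  \begin{equation}
    G_{v}=H^{*}(BT\times S_{v})\to N_{v},\qquad g\mapsto\bar g.
  \end{equation}
  For an edge \(e=\{v,w\}\), the pairing~\(\beta_{vw}\) defines a linear form on the degree~\(b\) part of
  \(G_{v}\otimes_{R}G_{w}=H^{*}(BT\times S_{v}\times S_{w})\), in other words, a homology class.
  A positive multiple of it is represented by a closed stably framed \(b\)-manifold
  \(B_{e}\to BT\times S_{v}\times S_{w}\). By taking disjoint copies we can achieve
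  \begin{equation}
    \label{eq:Be}
    \int_{B_{e}}g\,g'=\kappa\,\beta_{vw}(\bar g,\bar g')
    \qquad\text{for \(g\in G_{v}\), \(g'\in G_{w}\),}
  \end{equation}
  with the same integer \(\kappa>0\) for all edges.
  By~\eqref{eq:beta-symmetric}, this formula remains true if \(v\) and \(w\) are interchanged.

  Let \(B_{v}\) be the disjoint union of the \(B_{e}\) with \(v\in e\).
  Applying Lemma~\ref{thm:core} to \(B_{v}\to BT\times S_{v}\), we obtain a manifold~\(Z_{v}\) with deformation retract~\(Z'_{v}\).
  For any \(x\in H^{*}(Z_{v})\) there is a \(g\in G_{v}\) with the same image in \(H^{*}(B_{v})\), and we set \(\bar x=\bar g\).
  This is independent of the choice of~\(g\) by~\eqref{eq:Be} and the non-degeneracy of the~\(\beta_{vw}\).
  The map \(H^{*}(Z_{v})\to N_{v}\), \(x\mapsto\bar x\) is surjective.

  \emph{Step 2: The cores.}
  We write \(c_{j}\) for the pull-back of~\(t_{j}\) to~\(B_{e}\) or~\(Z_{v}\) along the given maps to~\(BT\).
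  Let \(\xi_{j}\) be the Hermitian line bundle with first Chern class~\(-c_{j}\) obtained by pulling back from~\(BT\).
  Over \(B_{e}\times D\) we identify it with the pull-back of its restriction to~\(B_{e}\).
  The torus acts trivially on the base and via its \(j\)-th coordinate on the fibres,
  so that \(\xi_{j}\) has equivariant Euler class \(t_{j}-c_{j}\).

  Choose a smooth function \(h\colon Z_{v}\to[0,\infty)\) that has \(\partial Z_{v}\) as its regular zero set
  and is greater than~\(r\) on \(B_{v}\times D\). Then
  \begin{equation}
    Y_{v}=\Bigl\{\,(z,s,u)\Bigm| z\in Z_{v},\ s\in\R,\ u\in\bigoplus_{j\in J_{v}}(\xi_{j})_{z},\ s^{2}+\|u\|^{2}=h(z)\,\Bigr\}
  \end{equation}
  is a closed \(T\)-manifold of dimension \(b+2+2|J_{v}|\).
  Its upper half \(Y_{v}^{+}=\{s\ge0\}\) deformation retracts equivariantly onto the subset where \(u=0\),
  which we identify with~\(Z_{v}\). The open subsets \(\{s>0\}\) and \(\{s<0\}\) are open disc bundles
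  in \(\bigoplus_{j\in J_{v}}\xi_{j}\) over the interior of~\(Z_{v}\). We orient \(Y_{v}\) by means of the first one.
  By the choice of~\(h\), it contains the unit polydisc bundle \(\prod_{j\in J_{v}}D(\xi_{j})\) over \(B_{v}\times D\).

  \emph{Step 3: The plumbing.}
  Let \(W_{v}\) be the total space of the bundle over~\(Y_{v}\) with fibre \(D\times\prod_{j\notin J_{v}}D(\xi_{j})\).
  For each edge \(e\ni v\), the part of~\(W_{v}\) lying over the polydisc bundle on \(B_{e}\times D\) is
  \begin{equation}
    \Pi_{e}=\Bigl(\,\prod_{j\in[r]}D(\xi_{j})\Bigr)\Big|_{B_{e}}\times D\times D,
  \end{equation}
  where the first copy of~\(D\) is tangent to~\(Y_{v}\) and the second one is normal to it.
  For \(e=\{v,w\}\) we identify \(\Pi_{e}\subset W_{v}\) with \(\Pi_{e}\subset W_{w}\) by interchanging the two copies of~\(D\).
  This is equivariant and preserves orientations.
  Since \(J_{v}\cap J_{w}=\emptyset\), no disc factor of~\(\Pi_{e}\) is tangent to both \(Y_{v}\) and~\(Y_{w}\).
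  The remaining parts of \(W_{v}\) and \(W_{w}\) are therefore attached to~\(\Pi_{e}\) along different faces, as in ordinary plumbing.
  We obtain a compact oriented \(T\)-manifold~\(W\) of dimension \(2r+b+4\) with boundary. The action on each component is effective.
  The manifold~\(W\) is equivariantly homotopy equivalent to the union~\(Y\) of the~\(Y_{v}\), in which adjacent cores meet along~\(B_{e}\).
  We write \(Y^{+}\) for the union of the \(Y_{v}^{+}\) and \(Y^{0}\subset W^{T}\) for that of the~\(Z_{v}\).

  The point of using \(2\)-dimensional discs is the following:
  \begin{equation}
    \label{eq:boundary}
    \text{the image of \(H_{*}(Y^{0})\) in \(H_{*}(W^{T})\) comes from \(H_{*}(\partial W^{T})\).}
  \end{equation}
  To see this, consider the subsets \(Z'_{v}\times\{1\}\subset Z_{v}\times D\subset W^{T}\).
  They lie in~\(\partial W^{T}\) because \(Z'_{v}\) avoids the interior of \(B_{v}\times D\).
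  For an edge \(e=\{v,w\}\), the subsets belonging to \(v\) and~\(w\) meet in \(B_{e}\times\{(1,1)\}\),
  while \(Z_{v}\times D\) and \(Z_{w}\times D\) meet in \(B_{e}\times D\times D\).
  By Mayer--Vietoris, the inclusion of \(\bigcup_{v}Z'_{v}\times\{1\}\) into \(\bigcup_{v}Z_{v}\times D\)
  is an isomorphism in homology. The latter space contains~\(Y^{0}\), which gives~\eqref{eq:boundary}.

  As no \(Z_{v}\) has a closed component, the components of \(Y^{0}\), \(W^{T}\) and \(W\) correspond bijectively to each other.
  If there are several, we join them along a tree by equivariant boundary connected sums at fixed points.
  This is possible because the tangent representation is \(\R^{b+4}\oplus\C^{r}\) at every fixed point.
  We add corresponding fixed arcs to \(Y^{0}\), \(Y^{+}\) and~\(Y\). This changes homology only by identifying classes of degree~\(0\),
  so that \eqref{eq:boundary} still holds.
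  Now \(W\) and \(W^{T}\) are connected, and each of them has the homotopy type of a complex of codimension at least~\(2\).
  By Poincaré--Lefschetz duality, \(X=\partial W\) and \(X^{T}=\partial W^{T}\) are non-empty and connected.

  \emph{Step 4: Freeness.}
  Replacing \(s\) by~\(|s|\) defines an equivariant retraction \(Y\to Y^{+}\). Hence
  \begin{equation}
    \HT^{*}(W)\cong\HT^{*}(Y^{0})\oplus\bigoplus_{v}\HT^{*}(Y_{v},Y_{v}^{+}).
  \end{equation}
  This module is free by the Thom isomorphism and because \(T\) acts trivially on~\(Y^{0}\).
  In the same way, \(H_{*}(W)\) is the direct sum of \(H_{*}(Y^{0})\) and the groups
  \(H_{*}(Y_{v},Y_{v}^{+})\), and the latter are isomorphic to \(H^{*}(Y_{v}\smallsetminus Y_{v}^{+})\cong H^{*}(Z_{v})\) by duality.
  For \(x\in H^{*}(Z_{v})\), pulled back to~\(Y_{v}\), the class \(x\cap[Y_{v}]\) maps to~\(x\) under this isomorphism. Thus,
  \begin{equation}
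    \label{eq:HW}
    H_{*}(W)=H_{*}(Y^{0})\oplus\bigoplus_{v}H^{*}(Z_{v})\cap[Y_{v}].
  \end{equation}

  The Poincaré duals of all these classes lift to \(\HT^{*}(W,X)\).
  For \(x\in H^{*}(Z_{v})\subset\HT^{*}(Z_{v})\) we take the equivariant push-forward~\(\tau_{v}(x)\)
  of its pull-back to~\(Y_{v}\). It has degree \(|x|+2(r-|J_{v}|)+2\).
  For a class in \(H_{*}(Y^{0})\) we take the equivariant push-forward of its dual in \(H^{*}(W^{T},\partial W^{T})\).
  By~\eqref{eq:boundary} this dual vanishes in \(H^{*}(W^{T})\), so that the lift lies in the kernel of the restriction map
  \begin{equation}
    \rho\colon\HT^{*}(W,X)\to\HT^{*}(W).
  \end{equation}
  The Leray--Hirsch theorem now gives
  \begin{equation}
    \label{eq:HTWX}
    \HT^{*}(W,X)=F\oplus\bigoplus_{v}R\otimes\tau_{v}\bigl(H^{*}(Z_{v})\bigr)
  \end{equation}
  with a free module \(F\subset\ker\rho\).
  The pairing \(\HT^{*}(W)\times\HT^{*}(W,X)\to R\) is perfect because both modules are free
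  and it reduces modulo~\(\mm\) to the Poincaré--Lefschetz pairing.
  It identifies \(\rho\) with the adjoint of the intersection form \((\alpha,\alpha')\mapsto\int_{W}\alpha\,\alpha'\) on \(\HT^{*}(W,X)\).

  \emph{Step 5: The intersection form.}
  The product \(\tau_{v}(x)\,\tau_{w}(y)\) vanishes if \(v\ne w\) are not adjacent, since then the cores are disjoint.
  It also vanishes for \(v=w\) because the normal bundle of~\(Y_{v}\) has a trivial summand with trivial action.
  If \(e=\{v,w\}\) is an edge, then the restriction of the Thom class of~\(Y_{v}\) to~\(Y_{w}\) can be read off in~\(\Pi_{e}\).
  It is the Thom class of \(B_{e}\subset Y_{w}\), multiplied by the Euler classes of the~\(\xi_{j}\) with \(j\notin J_{v}\cup J_{w}\).
  All codimensions being even, we get from \eqref{eq:Be} and~\eqref{eq:lambda} that
  \begin{equation}
    \int_{W}\tau_{v}(x)\,\tau_{w}(y)=\int_{B_{e}}x\,y\prod_{j\notin J_{v}\cup J_{w}}(t_{j}-c_{j})=\kappa\,\lambda(\bar x)(\bar y).
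  \end{equation}
  So the intersection form is pulled back from \(\kappa\lambda\) along the \(R\)-linear surjection \(\HT^{*}(W,X)\to P\)
  that kills~\(F\) and sends \(\tau_{v}(x)\) to~\(\bar x\). This surjection splits as \(P\) is free.
  Hence \(\rho\) is isomorphic to the direct sum of \(\kappa\lambda\) and a zero map between free modules.
  The long exact sequence of the pair~\((W,X)\) completes the proof, with \(M'=\coker\rho\) and \(M''=\ker\rho\).
\end{proof}

\section{Realization}
\label{sec:realization}

Let \(N\) be a module of finite length. For \(J=\{j_{1}<\dots<j_{p}\}\subset[r]\) we write \(e_{J}=e_{j_{1}}\wedge\dots\wedge e_{j_{p}}\)
and give this symbol the degree \(2(r-p)+2\). Consider the Koszul complex
\begin{equation}
  K^{p}(N)=\bigoplus_{|J|=p}(R\otimes N)\,e_{J},
  \qquad
  \delta^{p}(x\,e_{J})=\sum_{j\notin J}\theta_{j}x\;e_{j}\wedge e_{J}.
\end{equation}
It arises by tensoring the Koszul resolution of the bimodule~\(R\) with~\(N\) over~\(R\).
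It is therefore a free resolution of~\(N[2]\), with \(K^{p}(N)\) in homological degree~\(r-p\). Consequently,
\begin{equation}
  \label{eq:ker-coker}
  \coker\delta^{p}\sim\Omega^{r-p-1}N[2],
  \qquad
  \ker\delta^{p}\sim\Omega^{r-p+1}N[2].
\end{equation}

Assume \(p+q=r-1\). For disjoint subsets \(J\),~\(J'\subset[r]\) of sizes \(p\) and~\(q\), let \(j\) be the remaining element of~\([r]\),
and define a sign by \(e_{j}\wedge e_{J}\wedge e_{J'}=\varepsilon(J,J')\,e_{[r]}\). Then
\begin{equation}
  \label{eq:epsilon}
  \varepsilon(J',J)=(-1)^{pq}\,\varepsilon(J,J').
\end{equation}
A non-degenerate invariant pairing \(\beta\colon N\times N'\to\Q\), combined with the wedge product,
identifies \(K^{p+1}(N)\) with \(K^{q}(N')^{*}\) up to a shift. Under this identification,
\begin{equation}
  \label{eq:delta-form}
  \delta^{p}(x\,e_{J})(y\,e_{J'})=
  \begin{cases}
    \varepsilon(J,J')\,\beta(\theta_{j}x,y) & \text{if \(J\cap J'=\emptyset\),}\\
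    0 & \text{otherwise.}
  \end{cases}
\end{equation}
This has the shape of~\eqref{eq:lambda}.
That self-dual modules of finite length in an odd number of variables have resolutions
with a symmetric or skew-symmetric middle map was shown by Kunte~\cite{Kunte}.
The proof below realizes such a map geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\eqref{main-2}]
  Set \(N=L[-m-2]\) and \(b=n-2r-3\). Then \(N\) vanishes in negative degrees.
  Let \(\beta_{L}\) be the linking form, and define
  \begin{equation}
    \beta(x,y)=(-1)^{m|x|}\,\beta_{L}(x,y),
  \end{equation}
  where degrees are taken in~\(N\). This is a non-degenerate invariant pairing on~\(N\) of degree \(n-r-2(m+2)=b\).
  In particular, \(b\ge0\). The symmetry of~\(\beta_{L}\) gives
  \begin{equation}
    \label{eq:beta-N}
    \beta(y,x)=(-1)^{m|y|+(|x|+m)(|y|+m)}\beta_{L}(x,y)=(-1)^{m+|x||y|}\beta(x,y).
  \end{equation}

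  We take the graph whose vertices are the \(m\)-element subsets \(J\subset[r]\), two of them being adjacent if they are disjoint.
  The vertex~\(J\) carries the subset~\(J\) and the module~\(N\), and we set \(\beta_{JJ'}=\varepsilon(J,J')\,\beta\).
  Condition~\eqref{eq:beta-symmetric} holds by \eqref{eq:epsilon} and~\eqref{eq:beta-N}.
  We have \(P=K^{m}(N)\), and \(\lambda\) is the map~\(\delta^{m}\) by~\eqref{eq:delta-form}.
  Proposition~\ref{thm:plumbing} and~\eqref{eq:ker-coker} now give a manifold~\(X\) of dimension \(2r+b+3=n\) and an exact sequence
  \begin{equation}
    0\to M'\to\HT^{*}(X)\to M''[-1]\to0
  \end{equation}
  with \(M'\sim\Omega^{m}L[-m]\) and \(M''\sim\Omega^{m+2}L[-m]\).
  Hence \(\HT^{*}(X)\) is an \(m\)-th syzygy, and \(\Hm^{m}(\HT^{*}(X))\cong L[-m]\) by~\eqref{eq:H-Omega}.
  Proposition~\ref{thm:decomposition} yields~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
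  Let \(N\) be a shift of~\(L\) that is concentrated in degrees \(0\),~\dots,~\(b\) for some~\(b\).
  Set \(N'=N^{\vee}[b]\), and let \(\beta\colon N\times N'\to\Q\) be the evaluation.
  Put \(p=r-m-1\), so that \(p>m\).
  This time the vertices are the subsets~\(J\) of size~\(p\), carrying~\(N\), and the subsets~\(J'\) of size~\(m\), carrying~\(N'\).
  We join \(J\) to~\(J'\) if they are disjoint, and there are no other edges.
  We set \(\beta_{JJ'}=\varepsilon(J,J')\,\beta\) and define \(\beta_{J'J}\) by~\eqref{eq:beta-symmetric}.
  By~\eqref{eq:epsilon} we have \(\beta_{J'J}=\varepsilon(J',J)\,\beta'\) for a non-degenerate invariant pairing~\(\beta'\)
  that does not depend on the edge.

  According to~\eqref{eq:delta-form}, \(\lambda\) is the direct sum of the map~\(\delta^{p}\) for~\(N\) and the map~\(\delta^{m}\) for~\(N'\).
  The modules in Proposition~\ref{thm:plumbing} therefore are
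  \begin{equation}
    M'\sim\bigl(\Omega^{m}N\oplus\Omega^{p}N'\bigr)[2],
    \qquad
    M''\sim\bigl(\Omega^{m+2}N\oplus\Omega^{p+2}N'\bigr)[2].
  \end{equation}
  As \(p>m\), it follows that \(\HT^{*}(X)\) is an \(m\)-th syzygy with \(\Hm^{m}(\HT^{*}(X))\cong N[2]\).
  This module is non-zero, so \(\HT^{*}(X)\) is not a syzygy of order~\(m+1\).
\end{proof}

\section{Comments}
\label{sec:comments}

\subsection{Big polygon spaces}

Let \(r=2m+1\ge3\). For the equilateral big polygon space \(X_{a,b}(1,\dots,1)\),
the computation in \cite[Prop.~5.1]{Franz:big} amounts to~\eqref{eq:main} with
\begin{equation}
  \label{eq:polygon}
  L=R/(t_{1}^{b},\dots,t_{r}^{b})\,[2am].
\end{equation}
Theorem~\ref{thm:main} shows that the appearance of an \(m\)-th and an \((m+2)\)-nd syzygy of the same module in that formula,
as well as their relative shift, is forced by Poincaré duality. The particular module is not.
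One may replace \(R/(t_{1}^{b},\dots,t_{r}^{b})\) by any graded Artinian Gorenstein quotient of~\(R\),
or by \(N\oplus N^{\vee}\) for any module~\(N\) of finite length, if the shift is taken large enough.

The linking form also restricts the dimension. Unless \(n-r\) is divisible by~\(4\), the module~\(L\) has either no middle degree
or a skew-symmetric form on it. So the length of~\(L\) can be odd only if \(n\equiv r\pmod 4\).

\subsection{Algebraic models}

Franz and Puppe \cite[Sec.~3]{FranzPuppe} considered free differential \(R\)-modules with Poincaré duality
and noted that they need not be realizable by \(T\)-spaces. Their example with torsion-free cohomology has \(r=n=3\)
and \(L=\Q\) in degree~\(0\), which violates the bound in Proposition~\ref{thm:degrees}.
Realization results for equivariant cohomology algebras of finite \(T\)-complexes have been obtained by Zoller~\cite{Zoller}.

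\subsection{Open cases}

We do not classify the maximal syzygies in even rank. Theorem~\ref{thm:higher} only determines the possibilities
for their lowest local cohomology module.

In odd rank, one case is left undecided if the dimension is prescribed and the fixed point set is allowed to be disconnected,
namely that of modules~\(L\) whose lowest degree is exactly~\(m+1\).
Such modules do occur, as \eqref{eq:polygon} shows for \(a=m=1\).
To reach this degree with the method of Section~\ref{sec:plumbing} one would have to replace the disc~\(D\) by an interval,
and then our proofs of Lemma~\ref{thm:core} and of~\eqref{eq:boundary} break down.

\begin{question}
  Does Theorem~\ref{thm:main}\,\eqref{main-2} hold for all \(L\ne0\) that have a linking form of degree~\(n-r\)
  and vanish in degrees \(\le m\) if one drops the requirement that \(X^{T}\) be connected?
\end{question}

\end{document}
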